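\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\title{Clifford Modules, Poincar\'e Duality and Reconstruction\\
for Noncommutative Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cond}{Condition}
\renewcommand{\thecond}{\Roman{cond}}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
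\newcommand{\Cc}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cl}{\mathbb{C}\ell}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ox}{\otimes}
\newcommand{\op}{\mathrm{op}}
\newcommand{\OP}{\mathrm{OP}}
\newcommand{\Hoo}{\H_\infty}
\newcommand{\pr}[2]{(#1\,|\,#2)}
\newcommand{\sca}[2]{\langle#1\,|\,#2\rangle}

\begin{document}
\maketitle

\begin{abstract}
Lord, Rennie and V\'arilly showed how to pass between noncommutative
spin$^c$ and Riemannian manifolds. We extend this to a bijection between
spectral triples and modules over their Clifford algebra, which needs no
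spin$^c$ structure or orientation and preserves Poincar\'e duality. We
show that duality does not follow from the other axioms. For commutative
algebras we classify the Riemannian manifolds and determine which ones
satisfy duality. The same argument proves Connes' reconstruction theorem
under its five original conditions, without strong regularity or
antisymmetry of the Hochschild cycle.
\end{abstract}

\tableofcontents

\section{Introduction}

A spectral triple $(\A,\H,\D)$ has a Clifford algebra $\Cc$, generated by
$\A$ and the commutators $[\D,a]$. Lord, Rennie and V\'arilly \cite{LRV}
distinguish two kinds of noncommutative manifold by the action of $\Cc$ on
the space $\Hoo$ of smooth vectors. In a spin$^c$ manifold $\Hoo$ is a
Morita equivalence between $\Cc$ and $\A$; in a Riemannian manifold it is a
copy of $\Cc$. Their main results \cite[Thms.~5.1, 5.2]{LRV} construct a
Riemannian manifold from a spin$^c$ one, and a spin$^c$ manifold from a
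Riemannian one together with a Morita equivalence. Poincar\'e duality, when
assumed, is passed on.

It is natural to ask whether one must start from a spin$^c$ manifold,
whether duality must be assumed, and what the Riemannian axioms describe
when $\A$ is commutative. We prove the following.
\begin{enumerate}
\item[(A)] Every regular triple whose smooth vectors are suitably finite
over $\A$ and $\Cc$ determines a Riemannian triple. The triples which
determine the same one are classified by $\Cc$-modules, and either all or
none of them satisfy Poincar\'e duality.
\item[(B)] If $\A$ is commutative and $\D$ has order one, then
$\A=C^\infty(X)$ and the Riemannian triple is the Hodge--de~Rham triple of
a finite cover $N\to X$. Duality holds exactly when $K^*(X)\to K^*(N)$ is
bijective.
\item[(C)] There are spin$^c$ and Riemannian manifolds, in the sense of
\cite{LRV}, for which duality fails.
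\end{enumerate}

The analytic content of (A) is that the commutant of $\Cc$ on $\Hoo$ is
automatically regular. Regularity of the commuting algebra is left
undecided in \cite[Remarks 3.22, 4.6, 4.24]{LRV}. It matters even for the
left action, since iterated commutators with a twisted operator $q\D q$
involve those of $q$ with $\D^2$. We deduce it from the symmetry of a
noncommutative Dirichlet form, of the kind studied by Cipriani and
Sauvageot \cite{CS}. The twisting construction is that of \cite{LRV}; see
also Zhang \cite{Zhang} for Morita equivalence of Dirac operators on
manifolds.

For (B) the known reconstruction theorems do not suffice. Connes
conjectured in \cite{C96} that five conditions force a commutative $\A$ to
be the algebra of smooth functions on a manifold. After work of Rennie and
V\'arilly \cite{RV}, he proved this in \cite[Thms.~1.1, 1.2]{C13} under two
further assumptions: that the orientation cycle is antisymmetric, and that
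either every $\A$-endomorphism of $\Hoo$ is regular (\emph{strong
regularity}) or $\A''$ has spinorial multiplicity. \'Ca\'ci\'c
\cite{Cacic} weakened orientability, but kept strong regularity and an
antisymmetric cycle. Theorem~\ref{th:recon} removes both further
assumptions, and for operators of Dirac type it removes the orientability
and dimension axioms as well. From \cite{C13} we take the idea of
integrating derivations of $\A$ and applying the inverse function theorem.
We use the flows to build a leaf, as in the orbit theorem of Stefan and
Sussmann \cite{Stefan,Sussmann}. The new step is that a smooth measure on
the leaf must be a smooth vector for $\D$, so that the leaf is open. This
replaces the use of Voiculescu's theorem in \cite{C13}.

Section~\ref{sec:prelim} collects facts about orders of operators and
hermitian modules. Section~\ref{sec:cliff} proves regularity of the
commutant and constructs the twisted triples. Section~\ref{sec:comm}
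contains the reconstruction theorem. In Section~\ref{sec:main} we state and
prove precise forms of (A), (B) and (C).

Our conventions are as follows.
\begin{itemize}
\item Spectral triples are unital and faithful, and $\D$ has compact
resolvent. We put $\La=(1+\D^2)^{1/2}$, $\delta=[\La,\cdot\,]$ and
$\Hoo=\bigcap_k\Dom\D^k$. Operators on $\H$ act diagonally on $\H^n$.
\item $A$ and $B$ are the norm closures of $\A$ and $\B$. They are
separable, and their tensor product is the maximal one.
\item Modules are left modules. Pairings $\pr{\cdot}{\cdot}$ are linear in
the first variable, and scalar products $\sca{\cdot}{\cdot}$ in the second.
\item $\pi_\D(a_0\ox\dots\ox a_p)=a_0[\D,a_1]\cdots[\D,a_p]$. For a Dixmier
trace $\Tr_\omega$ we put $\psi_\omega(w)=\Tr_\omega(w\La^{-p})$.
\end{itemize}

\section{Orders of operators and hermitian modules}
\label{sec:prelim}

Let $K$ be selfadjoint with $K+m\ge1$. It defines Sobolev spaces $\H_s$,
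with norms $\|\xi\|_s=\|(K+m)^{s/2}\xi\|$. Let $\op^r_K$ consist of the
operators on $\bigcap_s\H_s$ that extend continuously to maps
$\H_{s+r}\to\H_s$ for all real $s$, and put
\[
\OP^r_K=\{T:(\ad K)^nT\in\op_K^{r+n}\text{ for all }n\ge0\}.
\]
We omit the subscript when $K=\D^2$. The following facts are standard; see
\cite[App.~B]{CM} and \cite[\S\S2, 13]{C13}. The spaces $\OP^r$ form a
filtered $*$-algebra. An operator on $\Hoo$ is in $\OP^r$ if and only if
every $\delta^n(T)\La^{-r}$ is bounded. In particular
$\OP^0=\bigcap_n\Dom\delta^n$. This is a Fr\'echet algebra, stable under
holomorphic functional calculus and under smooth functional calculus of
commuting selfadjoint elements. The triple is \emph{regular} if
$\Cc\subset\OP^0$.

\begin{lemma}\label{lm:order}
\textup{(a)} If $R\in\OP^1_K$ is symmetric, then $K+R$ is essentially
selfadjoint and bounded below, and defines the same spaces $\H_s$ and
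$\OP^r$ as $K$.

\textup{(b)} Let $q\in\OP^0$ be a projector and $K$ a symmetric operator on
$q\Hoo$ with $K-q\D^2q\in\OP^1$. Then $K$ is essentially selfadjoint and
bounded below, its Sobolev spaces are $q\H_s$, and $\OP^r_K=q\,\OP^rq$.

\textup{(c)} Every bounded element of $\OP^1$ lies in $\OP^{1/2}$.
\end{lemma}

\begin{proof}
Ad (a): The difference $(K+R)^n-K^n$ lies in $\op_K^{2n-1}$. By the
Kato--Rellich theorem, $K+R$ is bounded below and $(K+R)^n$ is selfadjoint
on $\H_{2n}$. Interpolation and duality identify the other Sobolev spaces.
Since $\ad(K+R)$ maps $\OP^r_K$ into $\OP^{r+1}_K$, we get
$\OP^r_K\subset\OP^r_{K+R}$. In particular $R\in\OP^1_{K+R}$, so the two
operators may be interchanged.

Ad (b): As $q\D^2(1-q)=-q[\D^2,q]\in\OP^1$, part (a) applies to
$K\oplus(1-q)\D^2(1-q)$. This operator commutes with $q$.

Ad (c): Let $\Pi_j$ be the spectral projector of $\La$ for
$[2^j,2^{j+1})$. The function $t\mapsto e^{it\La}Te^{-it\La}\Pi_j$ is
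bounded by $\|T\|$, and its derivative of order $4n$ is $O(2^j)$. The
Landau--Kolmogorov inequality gives $\|\delta^n(T)\Pi_j\|=O(2^{j/4})$.
Summing over $j$ shows that $\delta^n(T)\La^{-1/2}$ is bounded.
\end{proof}

The next lemma is a form of Nelson's commutator theorem; compare \cite{FL}.

\begin{lemma}\label{lm:flow}
Let $W\in\OP^1$ be skew-symmetric. For each $\xi\in\Hoo$ the equation
$\dot\xi_t=W\xi_t$, $\xi_0=\xi$, has a unique smooth solution $U_t\xi$ in
$\Hoo$. The $U_t$ form a unitary group and are bounded on each $\H_k$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the spectral projector of $\La$ for $[1,n]$ and put
$\xi_t=\exp(t\Pi W\Pi)\Pi\xi$. Since $[\La^{2k},W]\in\op^{2k}$,
\[
\frac{d}{dt}\|\xi_t\|_k^2=\sca{\xi_t}{[\La^{2k},W]\xi_t}=O(\|\xi_t\|_k^2),
\]
uniformly in $n$. The inclusions $\H_{k+1}\subset\H_k$ are compact, so by
the Arzel\`a--Ascoli theorem a subsequence converges in $\Hoo$, as
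$n\to\infty$, to a solution obeying the same bounds. Solutions have
constant norm by skew-symmetry, which gives uniqueness and the group law.
\end{proof}

A hermitian module $\E$ over a unital $*$-algebra $\Rr$ of operators is
\emph{finite} if it has a \emph{frame}, that is, vectors
$\xi_1,\dots,\xi_n$ with $\xi=\sum_j\pr{\xi}{\xi_j}\xi_j$ for all $\xi$.
Equivalently, $\E$ is the range of a selfadjoint projector on $\Rr^n$, with
the standard pairing. It is \emph{full} if $1$ is a finite sum of values of
the pairing. We say that a bounded positive functional $\psi$ \emph{induces
the scalar product} if $\sca{\eta}{\xi}=\psi(\pr{\xi}{\eta})$.

\begin{lemma}\label{lm:module}
Let $\Hoo$ be a finite hermitian module over $\Rr\subset\OP^0$, with scalar
product induced by $\psi$.

\textup{(a)} $\End_\Rr(\Hoo)$ is a $*$-algebra of bounded operators on $\H$.

\textup{(b)} If $\psi$ is a trace and $(\xi_j)$ is a frame, then
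$\tau(T)=\sum_j\sca{\xi_j}{T\xi_j}$ is a trace on $\End_\Rr(\Hoo)$.

\textup{(c)} If $\Hoo$ is full, then $\Rr=\Rr''\cap\OP^0$. Thus $\Rr$ is a
Fr\'echet algebra, stable under the functional calculi above.
\end{lemma}

\begin{proof}
Endomorphisms of $\Hoo$ are right multiplications by matrices over $\Rr$,
which gives (a); compare \cite[Prop.~2.9]{LRV}. For (b), both $\tau(S^*T)$
and $\tau(TS^*)$ equal
$\sum_{j,k}\psi\bigl(\pr{T\xi_j}{\xi_k}\pr{\xi_k}{S\xi_j}\bigr)$. For (c),
the map $\zeta\mapsto\pr{\zeta}{\eta}\xi$ lies in $\Rr'$ by (a). So any
$T\in\Rr''\cap\OP^0$ satisfies
$T\pr{\zeta}{\eta}\xi=\pr{T\zeta}{\eta}\xi$. If
$1=\sum_k\pr{\zeta_k}{\eta_k}$, then $T=\sum_k\pr{T\zeta_k}{\eta_k}\in\Rr$.
\end{proof}

\section{Clifford triples and their commutants}
\label{sec:cliff}

\subsection{The conditions}

Let $(\A,\H,\D)$ be an even spectral triple with grading $\eps$. As in
\cite[Appendix]{LRV}, an odd triple is first replaced by its double, with
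operator $\D\oplus(-\D)$ and the flip as grading.

\begin{cond}[Regularity]\label{cn:reg}
$\Cc\subset\OP^0$.
\end{cond}

\begin{cond}[Finiteness]\label{cn:fin}
$\Hoo$ is a finite hermitian $\A$-module and a full finite hermitian
$\Cc$-module. A faithful even trace $\psi$ on $\Cc$ induces the scalar
product from either pairing.
\end{cond}

\begin{defn}
A \emph{Clifford triple} is an even spectral triple satisfying Conditions
\ref{cn:reg} and~\ref{cn:fin}. Its \emph{Clifford data} are the graded
algebra $\Cc\supset\A$, the map $a\mapsto[\D,a]$ and the trace $\psi$. Its
\emph{commutant} is the graded algebra $\B=\End_\Cc(\Hoo)$. Two Clifford
triples over $\A$ are \emph{equivalent} if an even unitary identifies their
smooth vectors and intertwines each $a$ and each $[\D,a]$.
\end{defn}

The operators of two equivalent triples differ by an $\A$-linear map, which
is bounded by Lemma~\ref{lm:module}(a). Note also that the $\Cc$-valued
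pairing is determined by
\begin{equation}\label{eq:unique}
\psi(w\pr{\xi}{\eta})=\sca{\eta}{w\xi},\qquad w\in\Cc.
\end{equation}
In particular it is compatible with the gradings.

A Hochschild $p$-cycle $\cc$ \emph{orients} the triple if $C=\pi_\D(\cc)$
is a selfadjoint unitary commuting with $\A$, and $C\D=(-1)^{p-1}\D C$.

\begin{defn}
A Clifford triple is \emph{Riemannian} if $\Hoo\simeq\Cc$ as a graded
hermitian module. An oriented Clifford triple is \emph{spin$^c$} if it is
given a $*$-isomorphism of the opposite algebra $\A^\circ$ with the even
part of $\B$, and if $\eps=C$ when $p$ is even.
\end{defn}

For odd $p$, the element $C$ is odd and central in $\Cc$. The triple is
then the double of its restriction to the eigenspace $C=1$. Likewise graded
$\Cc$-modules are the doubles of ungraded modules over
$\Cc^+=\frac12(1+C)\Cc$, and even endomorphisms of the former correspond to
all endomorphisms of the latter. For even $p$ we put $\Cc^+=\Cc$.

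\begin{rmk}
These definitions include the manifolds of \cite{LRV}, with
$\psi=\psi_\omega$. Odd spin$^c$ manifolds are normalised by $C=1$, as in
\cite{C96}. Finiteness over $\A$ is postulated in \cite[Condition~6]{LRV}
in the Riemannian case and is asserted in \cite[Prop.~4.10]{LRV} in the
spin$^c$ case. We make it part of the definition, in the hermitian form in
which it is used there \cite[Prop.~2.9]{LRV}.

The Riemannian condition of \cite{LRV} asks for an even vector $\Phi$ that
freely generates $\Hoo$, with $z=\pr{\Phi}{\Phi}$ central. If $(v_j\Phi)$
is a frame, then $z\sum_jv_j^*v_j=1$. So $\Hoo$ is full, and
$w\mapsto wz^{-1/2}\Phi$ is an isomorphism $\Cc\to\Hoo$. Conversely, in
$\Cc$ one takes a multiple of $1$ for $\Phi$.
\end{rmk}

\subsection{Regularity of the commutant}

Put $\M=\End_\A(\Hoo)$. If $b\in\B$ and $a\in\A$, then
$[[\D,b],a]=[[\D,a],b]=0$. So $[\D,b]$ lies in $\M$ and is bounded.

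\begin{thm}\label{th:commutant}
In every Clifford triple, $\B\subset\OP^0$ and $[\D,\B]\subset\OP^{1/2}$.
\end{thm}

\begin{proof}
Let $\xi_1,\dots,\xi_n$ be a frame over $\A$, and let $\tau$ be the trace
on $\M$ from Lemma~\ref{lm:module}(b). Define an injective map
\[
V\colon\B\to\Hoo^n,\qquad Vb=(b\xi_1,\dots,b\xi_n),
\qquad\text{so that}\quad\sca{Vb}{Vb'}=\tau(b^*b').
\]

We first describe its range. The $\xi_j$ generate the projective
$\Cc$-module $\Hoo$, so there are $\Cc$-linear maps
$\varphi_j\colon\Hoo\to\Cc$ with $\zeta=\sum_j\varphi_j(\zeta)\xi_j$. Let
$f\in M_n(\Cc)$ have entries $f_{ij}=\varphi_j(\xi_i)$. Then $fVb=Vb$. If
$(\zeta_j)\in\Hoo^n$, then $f(\zeta_j)=Vb$ for the element
$b\colon\zeta\mapsto\sum_j\varphi_j(\zeta)\zeta_j$ of $\B$. Hence $f$ is an
idempotent with $f\Hoo^n=V\B$. Its range projector
\[
q=ff^*\bigl(1-(f-f^*)^2\bigr)^{-1}
\]
lies in $M_n(\OP^0)$, commutes with $\B$, and satisfies $q\Hoo^n=V\B$.
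Since $\tau$ is a trace, $J(Vb):=Vb^*$ defines an antiunitary involution of
$q\H^n$.

Let $u\in M_n(\A)$ have entries $u_{jk}=\pr{\D\xi_j}{\xi_k}$, for the
$\A$-valued pairing. Then $([\D,b]\xi_j)_j=(\D-u)Vb$. So the operator
$K=q(\D-u)^*(\D-u)q$ satisfies
\[
\sca{Vb}{KVb'}=\tau\bigl([\D,b]^*[\D,b']\bigr).
\]
Because $[\D,b^*]=-[\D,b]^*$ and $\tau$ is a trace on all of $\M$, we
obtain $\sca{Vb^*}{KVb'^*}=\sca{Vb'}{KVb}$. This says that $JKJ=K$.
Therefore conjugation by $J$ preserves $\OP^0_K$. By
Lemma~\ref{lm:order}(b), $\OP^0_K=qM_n(\OP^0)q$.

Now fix $b\in\B$, and let $m\in M_n(\A)$ have entries
$m_{jk}=\pr{b^*\xi_j}{\xi_k}$. For $b'\in\B$,
\[
JbJ\,Vb'=V(b'b^*)=(b'b^*\xi_j)_j=m\,Vb'.
\]
Thus $JbJ=qmq$ lies in $\OP^0_K$, and so does $bq$. It follows that
$bf=(bq)f$ has entries in $\OP^0$. Finally,
$\pr{\zeta}{\eta}=\sum_{i,j}\varphi_i(\zeta)f_{ij}\pr{\xi_j}{\eta}$ for the
$\Cc$-valued pairing. By fullness, $1$ is a finite sum of terms $vf_{ij}v'$
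with $v,v'\in\Cc$. Hence $b$ is a finite sum of terms $v(bf_{ij})v'$, and
$b\in\OP^0$.

The operator $[\D,b]\in\OP^1$ is bounded, so Lemma~\ref{lm:order}(c) gives
the last assertion.
\end{proof}

\subsection{Twisting, and the fundamental class}

\begin{prop}\label{pr:twist}
Let $(\A,\H,\D)$ be a Clifford triple and $\F$ a graded full finite
hermitian $\Cc$-module. Let $\H_\F$ be the completion of $\F$ in the scalar
product induced by $\psi$. There is a Clifford triple $(\A,\H_\F,\D_\F)$
with the same Clifford data and with $\F$ as its module of smooth vectors.
If $\La^{-1}$ lies in a symmetric operator ideal, so does
$(1+\D_\F^2)^{-1/2}$. A cycle that orients $\D$ also orients $\D_\F$.
\end{prop}

\begin{proof}
Write $1=\sum_k\pr{\zeta_k}{\zeta_k'}$ with $\zeta_k,\zeta'_k\in\Hoo$. The
sum $s$ of $\pr{\zeta}{\zeta}$ over the homogeneous components $\zeta$ of
these vectors is even, and $s\ge2$. Multiplying these components by
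$s^{-1/2}\in\Cc$ gives homogeneous vectors $\eta_k$ with
$\sum_k\pr{\eta_k}{\eta_k}=1$. The homogeneous components of a frame of
$\F$ form a frame $(\theta_j)$. The map
$\theta\mapsto(\pr{\theta}{\theta_j}\eta_k)_{j,k}$ is an isometric module
map into some $\Hoo^n$. It is even if each copy of $\Hoo$ is graded by a
suitable sign times $\eps$. Thus $\F\simeq q\Hoo^n$ for an even projector
$q\in M_n(\B)$.

Put $\D_\F=q\D q$, so that
\[
\D_\F^2=q\D^2q+q[\D,q]^2.
\]
By Theorem~\ref{th:commutant}, $q\in\OP^0$ and $[\D,q]^2\in\OP^1$. By
Lemma~\ref{lm:order}(b), $\D_\F^2$, and hence $\D_\F$, is essentially
selfadjoint on $\F$, with Sobolev spaces $q\H_s^n$ and regular operators
$qM_n(\OP^0)q$. This gives the smooth domain, the summability and, since
$[\D_\F,a]=[\D,a]q$, Condition~\ref{cn:reg}.

By fullness of $\F$, the first paragraph also embeds $\Hoo$ in some $\F^m$.
So $\Cc$ acts isometrically on $\H_\F$. Applying $q$ to an $\A$-frame of
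$\Hoo^n$ gives one of $\F$, whence Condition~\ref{cn:fin}. Lastly,
$\pi_{\D_\F}(\cc)=Cq$, and $C$ commutes with $q$.
\end{proof}

The two triples give $\Cc$ the same Fr\'echet topology, by
Lemma~\ref{lm:module}(c) and the closed graph theorem. So the completeness
of $\A$ required in \cite{LRV} is preserved too.

\begin{rmk}\label{rk:dixmier}
Suppose $\psi=\psi_\omega$. The proposition carries this trace over to the
twisted triple, as do the proofs in \cite[\S5]{LRV}. The Dixmier functional
formed from $\D_\F$ itself is
$w\mapsto\sum_i\Tr_\omega(wq_{ii}\La^{-p})$; see \cite[(5.1)]{LRV}. It is a
trace on $\Cc$, bounded above and, by symmetry, below by positive multiples
of $\psi_\omega$. So it has an invertible density in the centre of $\Cc''$.
This density is constant if $\Cc''$ is a factor, and locally constant in
the setting of Theorem~\ref{th:comm}, by Connes' trace theorem. In those
cases either trace may be used. We do not know whether the density always
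lies in $\Cc$.
\end{rmk}

Following \cite[Prop.~4.25]{LRV}, put $\alpha(b)=b$ for even $b\in\B$ and
$\alpha(b)=-ib\eps$ for odd $b$. This is a graded $*$-representation
commuting with $\A$. Its graded commutators with $\D$ are $[\D,b]$ and
$-i[\D,b]\eps$, which are bounded. We obtain a \emph{fundamental class}
$\mu\in KK(A\ox B,\C)$, which depends only on the equivalence class of the
triple. It defines two \emph{duality maps}, each taken for $j=0,1$:
\begin{equation}\label{eq:PD}
-\ox_A\mu\colon KK^j(\C,A)\to KK^j(B,\C),\qquad
-\ox_B\mu\colon KK^j(\C,B)\to KK^j(A,\C).
\end{equation}
\emph{Poincar\'e duality} means that both are bijective. For a Riemannian
triple $\B=\Cc^\circ$, and $\mu$ is the class called $\la$ in \cite{LRV}.
For a spin$^c$ triple $\B$ is $\A^\circ$ or $\A^\circ\ox\Cl_1$, and $\mu$
is the class called $\mu$ there. (Condition~7 of \cite{LRV} displays only
the first map, but the proof of \cite[Thm.~5.1]{LRV} uses both.)

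\section{Manifold structures on commutative spectral triples}
\label{sec:comm}

In this section $(\A,\H,\D)$ is a regular spectral triple, even or odd,
with $\A$ commutative and $[[\D,a],b]=0$ for all $a,b\in\A$. We assume that
$\Hoo$ is a finite hermitian $\A$-module whose scalar product is induced by
a bounded positive functional $\psi$. Nothing is assumed about $\Hoo$ as a
$\Cc$-module.

\begin{thm}\label{th:recon}
Suppose that one of the following holds.
\begin{enumerate}
\item[\textup{(a)}] $[\D,a]^2\in\A$ for all $a\in\A$.
\item[\textup{(b)}] For an integer $p\ge1$, $\La^{-p}$ lies in the Dixmier
ideal and $\psi=\psi_\omega$; and for some $\cc\in\A^{\ox(p+1)}$ the
operator $C=\pi_\D(\cc)$ is a selfadjoint unitary with
$C\D=(-1)^{p-1}\D C$.
\end{enumerate}
Then $\A=C^\infty(X)$ for a closed manifold $X$, the functional $\psi$ is a
smooth positive density, and $\D$ is an elliptic first order operator on a
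smooth hermitian bundle. In case \textup{(b)}, $X$ is orientable and has
dimension $p$.
\end{thm}

The five conditions of \cite{C96}, as listed in \cite[\S1]{C13}, imply the
standing assumptions and (b). Strong regularity implies (a), by
Lemma~\ref{lm:symbol} below. In case (a) the components of $X$ may have
different dimensions.

\subsection{Metrics and blocks}

Let $X$ be the spectrum of $A$. The module $\Hoo$ consists of continuous
sections of a hermitian bundle $S\to X$, and $\H=L^2(X,S,\psi)$. As $A$
acts faithfully, the measure $\psi$ has full support and $S$ has no zero
fibres. For a frame $(\xi_j)$, the function $\sum_j\pr{\xi_j}{\xi_j}$ is
the rank of $S$, and its inverse is a polynomial in it. So $\Hoo$ is full.

By Lemma~\ref{lm:module}(c), $\A$ is a Fr\'echet algebra with smooth
functional calculus, and so has partitions of unity. The closed graph
theorem shows that the module operations and the pairing are continuous,
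and that for some $s_0$,
\begin{equation}\label{eq:sobolev}
\sup_{x\in X}|\xi(x)|\le\mathrm{const}\,\|\xi\|_{s_0},\qquad\xi\in\Hoo.
\end{equation}
Elements of $\M=\End_\A(\Hoo)$ are bundle maps. The order one condition
gives $\Cc\subset\M$, and implies that $\D$ does not increase supports.

Write $c(b)=i[\D,b]$ and $G(a,b)=\frac12(c(a)c(b)+c(b)c(a))$, and let
$\A_\R$ be the set of real elements of $\A$. For $b\in\A_\R$ and
$\la\in\R$,
\begin{equation}\label{eq:boost}
e^{-i\la b}\D e^{i\la b}=\D+\la c(b).
\end{equation}
We also have $[[\D^2,a],b]=-2G(a,b)$, and
$c(f(u))=\sum_j\partial_jf(u)\,c(u_j)$ for smooth $f$ and $u_j\in\A_\R$.
Testing with oscillating functions, as in the next proof, is a standard
device; see \cite{C13} and \cite[Ch.~11]{GVF}.

\begin{lemma}\label{lm:symbol}
Every $T\in\M\cap\OP^1$ commutes with every $G(a,b)$.
\end{lemma}

\begin{proof}
Let $b\in\A_\R$ and $\xi\in\Hoo$. By \eqref{eq:boost},
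$\|e^{i\la b}\xi\|_3=O(\la^3)$. As $[\D^2,[\D^2,T]]\in\op^3$, the
polynomial $e^{-i\la b}[\D^2,[\D^2,T]]e^{i\la b}\xi$ in $\la$ is
$O(\la^3)$. Its coefficient of $\la^4$ is $[c(b)^2,[c(b)^2,T]]\xi$, which
therefore vanishes. On each fibre $c(b)^2$ is a selfadjoint matrix, so
$[c(b)^2,T]=0$. Now polarise.
\end{proof}

In particular the $G(a,b)$ are central in $\Cc$. Each fibre splits into
joint eigenspaces, $S_x=\bigoplus_gS_{x,g}$, where $g$ runs over finitely
many positive semidefinite bilinear forms on $\A_\R$. We call these the
\emph{metrics at} $x$, and denote their number by $\nu(x)$. On $S_{x,g}$ we
have $c(b)^2=g(b,b)$, so $c(b)$ vanishes there exactly when $b\in\ker g$.
Hence $\rk g$ is finite.

A \emph{block} over an open set $O$ is a selfadjoint $P\in\M\cap\OP^0$ that
commutes with $\Cc$ and is, over $O$, a nowhere vanishing projector
commuting with $\D$. For example, $P=1$ is a block.

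\begin{lemma}\label{lm:block}
Over some neighbourhood $O$ of any $x$ there are blocks $P_g$, with sum $1$,
such that $P_g(x)$ projects onto $S_{x,g}$. For $y\in O$, each $S_{y,g'}$
lies in the range of exactly one $P_g(y)$.
\end{lemma}

\begin{proof}
Choose a real linear combination $h$ of elements $G(a,b)$, with
$a,b\in\A_\R$, that takes distinct values on the spaces $S_{x,g}$. Let
$P_g=f_g(h)$, where the smooth real functions $f_g$ have disjoint supports
and $f_g=1$ near the corresponding value. Only commutation with $\D$ needs
proof. The operator $[\D,P_g]$ lies in $\M\cap\OP^1$. By
Lemma~\ref{lm:symbol} it commutes with $h$, and so with $P_g$. Over $O$ we
then get $[\D,P_g]=[\D,P_g^2]=2P_g[\D,P_g]$, which forces $[\D,P_g]=0$.
\end{proof}

Thus the bounded integer function $\nu$ is lower semicontinuous. The set
$X_0$ of points near which it is constant is therefore open and dense.

\subsection{Charts}

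By a \emph{chart} we mean an open subset of $X$, homeomorphic to an open
subset of $\R^r$, on which the germs of elements of $\A$ are exactly the
smooth germs.

\begin{prop}\label{pr:chart}
Let $P$ be a block over a neighbourhood $O$ of $x$, and let
$u_1,\dots,u_r\in\A_\R$. Suppose that:
\begin{enumerate}
\item[\textup{(i)}] the matrices $Pc(u_i)(x)$ span $Pc(\A_\R)(x)$ over $\R$;
\item[\textup{(ii)}] $\Gamma=[PG(u_i,u_j)]_{ij}$ is invertible on
$PS\ox\C^r$ over $O$;
\item[\textup{(iii)}] for all $i$ and all $b\in\A_\R$, the bundle map
$\sum_j(\Gamma^{-1})_{ij}G(u_j,b)$ is a scalar function times $P$ over $O$.
\end{enumerate}
Then $x$ lies in a chart of dimension $r$, on which $\psi$ is a smooth
positive density.
\end{prop}

\begin{proof}
Shrink $O$ so that some $\zeta_1,\dots,\zeta_m\in\Hoo$ form an orthonormal
basis of $PS$ over $O$. Let $\E$ be the space of $\xi\in\Hoo$ with compact
support in $O$ and $P\xi=\xi$. Choose $\chi\in\A_\R$, equal to $1$ near
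$x$, with support $Z\subset O$.

\emph{Step 1: derivations.} By functional calculus, $\chi\Gamma^{-1}$ has
entries in $\OP^0$. Let $W_i\in\OP^1$ be the skew-symmetric part of
$-\frac12\sum_j\chi(\Gamma^{-1})_{ij}[\D^2,u_j]\chi$. Its values lie in
$\E$ and are supported in $Z$. By (iii),
\[
[W_i,b]=\chi^2\sum_j(\Gamma^{-1})_{ij}G(u_j,b)=Y_i(b)P,\qquad b\in\A,
\]
where $Y_i(b)=\pr{[W_i,b]\zeta_1}{\zeta_1}$. Here $Y_i$ is a continuous
real derivation of $\A$, vanishing off $Z$, and
$Y_i(u_j)=\chi^2\delta_{ij}$.

\emph{Step 2: flows.} Fix $i$ and omit it. The group $U_t$ of
Lemma~\ref{lm:flow} preserves $\E$ and does not change sections off $Z$.
For $a\in\A$ and $\xi,\eta\in\E$, skew-symmetry gives
\[
\psi\bigl(a\,[\pr{W\xi}{\eta}+\pr{\xi}{W\eta}]\bigr)
=-\psi\bigl(Y(a)\pr{\xi}{\eta}\bigr).
\]
Take $\xi=\eta=\zeta$, where $\zeta\in\E$ has $\pr{\zeta}{\zeta}=1$ near
$Z$. This yields $\kappa\in\A_\R$ with
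\begin{equation}\label{eq:div}
\psi(Ya)=-\psi(\kappa a),\qquad a\in\A.
\end{equation}
Combining the last two formulas, we find
$\pr{W\xi}{\eta}+\pr{\xi}{W\eta}=(Y+\kappa)\pr{\xi}{\eta}$. So for $b\in\A$
the functions $\rho_t=\pr{U_t\zeta}{U_t\zeta}$ and
$f_t=\pr{U_tb\zeta}{U_t\zeta}$ both solve $\dot f=(Y+\kappa)f$. For small
$t$, independently of $b$, we may define
\[
\sigma_tb=b+(f_t-b\rho_t)(1+\rho_t-\rho_0)^{-1}\in\A.
\]
This equals $f_t/\rho_t$ near $Z$ and equals $b$ off $Z$. Hence it solves
$\dot b_t=Yb_t$ with $b_0=b$. Solutions of this equation are unique, since
$\frac{d}{dt}\psi(|b_t|^2)=-\psi(\kappa|b_t|^2)$ by \eqref{eq:div}. It
follows that $\sigma_t$ extends to a smooth one-parameter group of
continuous $*$-automorphisms of $\A$. Write $\sigma_tb=b\circ\phi_t$, where
the homeomorphism $\phi_t$ is the identity off $Z$. For $\xi\in\E$,
\begin{equation}\label{eq:cov}
U_t(b\xi)=\sigma_t(b)U_t\xi,
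\end{equation}
because both sides solve $\dot\xi_t=W\xi_t$.

\emph{Step 3: the flows preserve tangent spaces.} For $y\in O$, let $\T_y$
be the space of linear functionals on $\A_\R$ that vanish whenever
$Pc(b)(y)=0$. It contains each $b\mapsto Y_i(b)(y)$. By (i) and (ii),
$\dim\T_x=r$. Let $b\in\A_\R$ and $\xi\in\E$, and let $L_t$ be the norm of
$U_t$ on $\H_1$. By \eqref{eq:boost} and \eqref{eq:cov},
\[
\|c(\sigma_tb)\xi\|
=\lim_{\la\to\infty}\la^{-1}\|U_te^{i\la b}U_{-t}\xi\|_1
\le L_t\,\|c(b)U_{-t}\xi\|.
\]
By \eqref{eq:cov} again, $U_{-t}\xi$ is supported in $\phi_t(\supp\xi)$.
Letting the support of $\xi$ shrink to $y$, we get
\[
\|Pc(\sigma_tb)(y)\|\le L_t\,\|Pc(b)(\phi_ty)\|.
\]
The same holds for $-t$. Therefore $\ell\mapsto\ell\circ\sigma_t$ is an
isomorphism $\T_y\to\T_{\phi_ty}$.

\emph{Step 4: a leaf.} For $t\in\R^r$ put
$\Phi_t=\phi^1_{t_1}\circ\dots\circ\phi^r_{t_r}$ and $\gamma(t)=\Phi_t(x)$.
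For $b\in\A$, the function
$b(\gamma(t))=(\sigma^r_{t_r}\cdots\sigma^1_{t_1}b)(x)$ is smooth in $t$.
Its $i$th partial derivative is
$Y_i(\sigma^i_{t_i}\cdots\sigma^1_{t_1}b)$, evaluated at the point
$\phi^{i+1}_{t_{i+1}}\circ\dots\circ\phi^r_{t_r}(x)$. By Step~3, as a
functional of $b$ this lies in $\T_{\gamma(t)}$, and
$\dim\T_{\gamma(t)}=r$.

The map $u\circ\gamma$ has the identity as Jacobian at $0$. Reparametrising
$\gamma$ near $0$ gives an open set $\Omega\subset\R^r$ and a map
$\iota\colon\Omega\to O$ with $u\circ\iota=\mathrm{id}$. The functionals
$b\mapsto\partial_i(b\circ\iota)(s)$ are independent, so they form a basis
of $\T_{\iota(s)}$. Consequently
\begin{equation}\label{eq:tangent}
Pc(b)(\iota(s))=\sum_i\partial_i(b\circ\iota)(s)\,Pc(u_i)(\iota(s)).
\end{equation}
For $\xi\in\Hoo$ put
$\hat\xi=(\pr{\xi}{\zeta_k}\circ\iota)_k\in C^\infty(\Omega,\C^m)$. Over
$O$ we have $P\D\xi=\D\sum_k\pr{\xi}{\zeta_k}\zeta_k$. So
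\eqref{eq:tangent} gives
\[
\widehat{\D\xi}=\D_\Omega\,\hat\xi
\]
for a first order differential operator $\D_\Omega$ on $\Omega$ with smooth
coefficients.

\emph{Step 5: the leaf is open.} For $\varphi\in C_c^\infty(\Omega,\C^m)$
put $\ell_\varphi(\xi)=\int_\Omega\sca{\varphi}{\hat\xi}\,ds$. By
\eqref{eq:sobolev}, every such functional is continuous for the \emph{same}
norm $\|\cdot\|_{s_0}$. Integration by parts shows that
$\ell_\varphi\circ\D=\ell_{\varphi'}$, where $\varphi'=\D_\Omega^*\varphi$.
So $\ell_\varphi\circ\La^{2k}$ is continuous for that norm for all $k$.
Thus $\ell_\varphi$ is continuous for every Sobolev norm, and
$\ell_\varphi=\sca{\eta}{\cdot}$ for some $\eta\in\Hoo$.

Take $\varphi\ne0$. Testing on the vectors $f(u)\zeta_k$ shows that
$\eta\ne0$. Testing on vectors that vanish on the compact set
$\iota(\supp\varphi)$ shows that $\eta$ vanishes outside it. As $\eta$ is
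continuous, $O'=\{y:\eta(y)\ne0\}$ is a nonempty open subset of $X$
contained in $\iota(\Omega)$. On $O'$ the map $u$ is a homeomorphism onto
the open set $\iota^{-1}(O')$, and $b=(b\circ\iota)\circ u$ for every
$b\in\A$. Since $\A$ has smooth functional calculus, $O'$ is a chart. It
contains some $\Phi_t(x)$, and $\Phi_t$ comes from an automorphism of $\A$.
So $\Phi_t^{-1}(O')$ is a chart containing $x$.

As $Y_i(u_j)=\delta_{ij}$ near $x$, the $u_j$ are coordinates there, with
$Y_i=\partial_i$. Then \eqref{eq:div} reads $\partial_i\psi=\kappa_i\psi$
in the sense of distributions, with $\kappa_i$ smooth. Hence $\psi$ is
smooth near $x$ and satisfies a linear differential equation along each
line. Having full support, it is positive.
\end{proof}

\begin{corl}\label{cr:generic}
The set $X_0$ is covered by charts, $\psi$ is smooth and positive on it, and
every metric at $x\in X_0$ is an inner product on $T_x^*X_0$. In particular
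$\D$ is an elliptic first order operator over $X_0$. If $X_0=X$, then
$\A=C^\infty(X)$.
\end{corl}

\begin{proof}
Let $g$ be a metric at $x\in X_0$. Near $x$ the block $P_g$ carries just
one metric, so every $P_gG(a,b)$ is a scalar function times $P_g$. Apply
Proposition~\ref{pr:chart} to $P_g$ and to a basis $u_1,\dots,u_r$ of
$\A_\R$ modulo $\ker g$. We obtain a chart of dimension $\rk g$. By the
chain rule $g$ factors through $T^*_xX_0$, so it is nondegenerate there.
Thus the symbol $c(b)(x)$ is invertible when $b\in\A_\R$ and $db(x)\ne0$.
The last claim follows by a partition of unity.
\end{proof}

\subsection{Proof of Theorem \ref{th:recon}}

In case (a), $\nu=1$ and Corollary~\ref{cr:generic} applies. Assume (b).

We first show that $X_0$ has dimension $p$. Take a chart in $X_0$, of
dimension $r$, and a nonzero $\chi\ge0$ in $\A$ supported in it. By
ellipticity, $\|\cdot\|_k$ is equivalent to the classical Sobolev norm on
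sections supported in $\supp\chi$. So the singular values of $\chi\La^{-p}$
are $O(n^{-p/r})$, or eventually zero if $r=0$. If $r<p$, this operator is
trace class and $\psi(\chi)=0$, which is impossible. By the min-max
principle, the $n$th eigenvalue of $\La$ is $O(n^{1/r})$. So $r>p$ would
put $\La^{-p}$ outside the Dixmier ideal. Hence $r=p$.

Let $C'$ be the image under $\pi_\D$ of the antisymmetrisation of $\cc$ in
its last $p$ entries. Let $g$ be a metric at $y\in X_0$. The formula for
$C$ defines an element $\tilde C$ of $\Cl(T_y^*X_0,g)$, with the parity of
$p$. This Clifford algebra has no nontrivial graded ideals, so no nonzero
homogeneous element acts as zero on $S_{y,g}$. Since
$Cc(b)=(-1)^{p-1}c(b)C$, we get $\tilde Cv=(-1)^{p-1}v\tilde C$ for every
covector $v$. The product of $\tilde C$ with the volume element is then
even and central, hence scalar. So $\tilde C$ equals its component of
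degree $p$, which is its antisymmetrisation. Thus $C=C'$ over $X_0$, and by
continuity over all of $X$.

Now let $x\in X$ be arbitrary. The dimension of $c(\A_\R)(y)$ is lower
semicontinuous in $y$ and equals $p$ on $X_0$, so it is at most $p$ at $x$.
Every metric $g$ at $x$ has rank at least $p$, since otherwise the unitary
$C'$ would vanish on $S_{x,g}$. Choose $u_1,\dots,u_p$ so that the
$c(u_i)(x)$ form a basis of $c(\A_\R)(x)$. Then every matrix $[g(u_i,u_j)]$
is invertible. So (i) and (ii) of Proposition~\ref{pr:chart} hold with
$P=1$ on some neighbourhood $O$ of $x$.

At a point of $O\cap X_0$ the $du_i$ form a basis. If
$db=\sum_ib_i\,du_i$ there, then $\sum_j(\Gamma^{-1})_{ij}G(u_j,b)=b_i$ is
scalar. By continuity, (iii) holds on all of $O$. So $x$ lies in a chart of
dimension $p$ on which $\psi$ is smooth and positive, and all metrics at
$x$ are nondegenerate. This proves that $\A=C^\infty(X)$ and that $\D$ is
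elliptic.

Finally, $C'^2=1$ shows that the $p$-form
$\sum a_0\,da_1\wedge\dots\wedge da_p$ defined by $\cc$ vanishes nowhere,
and that it is either everywhere real or everywhere imaginary. So $X$ is
orientable. \qed

\section{The main theorems: Clifford modules and duality}
\label{sec:main}

The first theorem extends Theorems 5.1 and 5.2 of \cite{LRV}. Their two
constructions are the cases where $\F$ is $\Cc$ or a Morita equivalence
bimodule. We regard a pre-Morita equivalence between $\Cc^+$ and $\A$ as a
full finite hermitian $\Cc^+$-module whose endomorphism algebra is
identified with $\A^\circ$; see \cite[Prop.~2.5]{LRV}.

\begin{thm}\label{th:main}
Let $(\A,\H,\D)$ be a Clifford triple, with fundamental class $\mu$.
\begin{enumerate}
\item[\textup{(a)}] The map $\F\mapsto(\A,\H_\F,\D_\F)$ is a bijection from
isomorphism classes of graded full finite hermitian $\Cc$-modules onto
equivalence classes of Clifford triples with the given Clifford data. These
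triples have the same summability, and each has a regular commutant.
\item[\textup{(b)}] Exactly one of these classes is Riemannian. If the
triple is oriented, the spin$^c$ triples with these data correspond
bijectively, up to equivalences respecting the right action of $\A$, to
isomorphism classes of pre-Morita equivalences between $\Cc^+$ and $\A$.
The passages from spin$^c$ to Riemannian and back are mutually inverse on
equivalence classes.
\item[\textup{(c)}] Let $B_\F$ be the closure of $\End_\Cc(\F)$, and let
$\sigma\in KK(B_\F,B)$ be the invertible class of the Morita equivalence
$\Hom_\Cc(\Hoo,\F)$. The fundamental class of $(\A,\H_\F,\D_\F)$ is
$\mu_\F=\sigma\ox_B\mu$. Each duality map \eqref{eq:PD} is bijective for
$\mu_\F$ if and only if it is bijective for $\mu$.
\end{enumerate}
\end{thm}

Let $\varpi\colon N\to X$ be a finite covering of a closed manifold. A
Riemannian metric on $N$ \emph{separates the sheets} if distinct points
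over any $x$ induce distinct inner products on $T^*_xX$.

\begin{thm}\label{th:comm}
Let $(\A,\H,\D)$ be a Clifford triple with $\A$ commutative and
$[[\D,a],b]=0$ for all $a,b\in\A$. Then $\A=C^\infty(X)$ for a closed
manifold $X$. There are a finite covering $\varpi\colon N\to X$ and a
metric on $N$ separating the sheets, such that the associated Riemannian
triple is equivalent to
\begin{equation}\label{eq:hodge}
\bigl(C^\infty(X),\ L^2(N,\textstyle\bigwedge^\bullet T^*_\C N),\ d+d^*\bigr).
\end{equation}
Conversely, every such triple \eqref{eq:hodge} is Riemannian.

Either duality map is bijective if and only if
$\varpi^*\colon K^*(X)\to K^*(N)$ is bijective. If $[\D,a]^2\in\A$ for all
$a$, or if the triple is spin$^c$ with equal left and right actions of
$\A$, then $N=X$ and duality holds. If $X$ is a spin$^c$ manifold, duality
holds only when $N=X$.
\end{thm}

\begin{thm}\label{th:example}
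Over $C^\infty(\mathbb T^2)$ there are a noncommutative oriented spin$^c$
manifold and a noncommutative oriented Riemannian manifold, in the sense of
\textup{\cite[Defns.~4.8, 4.11]{LRV}}, for which neither duality map is
bijective. So the duality hypothesis cannot be omitted from Theorem 5.1 or
Theorem 5.2 of \textup{\cite{LRV}}.
\end{thm}

\subsection{Proof of Theorem \ref{th:main}}

Ad (a): Proposition~\ref{pr:twist} defines the map. Let $(\A,\H',\D')$ be a
Clifford triple with the given data, and put $\F=\H'_\infty$. The identity
of $\F$ extends to an equivalence with $(\A,\H_\F,\D_\F)$, so the map is
onto. An equivalence intertwines the actions of $\Cc$, and by
\eqref{eq:unique} it preserves the pairings. So the map is injective.

Any of these triples may be taken as the starting point. Summability is
unchanged by bounded perturbations, so by Proposition~\ref{pr:twist} it is
the same for all of them. The commutants are regular by
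Theorem~\ref{th:commutant}.

Ad (b): The Riemannian class is that of $\F=\Cc$. Suppose $\cc$ orients
$\D$; then it orients every $\D_\F$. A pre-Morita equivalence between
$\Cc^+$ and $\A$ becomes a graded $\Cc$-module $\F$ by taking $C$ as
grading if $p$ is even, and by doubling if $p$ is odd. The even
endomorphisms of $\F$ are then identified with $\A^\circ$, so
$(\A,\H_\F,\D_\F)$ is spin$^c$. By definition, the smooth vectors of any
spin$^c$ triple arise in this way. The bijection now follows from (a).
Twisting to $\Cc$ and back to $\F$, or the reverse, returns the original
module, and hence the original equivalence class.

Ad (c): The direct sum $(\A,\H\oplus\H_\F,\D\oplus\D_\F)$ is a Clifford
triple with the same data. Let $L$ be the closure of its commutant
$\End_\Cc(\Hoo\oplus\F)$, and let $\mu_L\in KK(A\ox L,\C)$ be its
fundamental class. The algebras $B$ and $B_\F$ are complementary corners of
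$L$, cut out by even projectors. Both corners are full, because each of
$\Hoo$ and $\F$ is a summand of a multiple of the other. So the inclusions
$i\colon B\to L$ and $i_\F\colon B_\F\to L$ are $KK$-equivalences, and
$\sigma=[i_\F]\ox_L[i]^{-1}$. Restricting the cycle for $\mu_L$ to the two
corners gives $\mu=[i]\ox_L\mu_L$ and $\mu_\F=[i_\F]\ox_L\mu_L$. Hence
$\mu_\F=\sigma\ox_B\mu$. By associativity of the Kasparov product, each
duality map for $\mu_\F$ is the corresponding map for $\mu$ composed with
multiplication by the invertible class $\sigma$. \qed

\subsection{Proof of Theorem \ref{th:comm}}

By Theorem~\ref{th:main} we may replace the triple by its Riemannian
triple, so that $\Hoo=\Cc$. The assumptions of Section~\ref{sec:comm} hold.
The fibre $S_x$ is now the quotient of $\Cc$ by the ideal generated by the
functions vanishing at $x$, and so is a graded algebra. Its summand
$S_{x,g}$ is a nonzero graded quotient of $\Cl(\A_\R/\ker g,g)$. It
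therefore equals this Clifford algebra, and has dimension $2^{\rk g}$.

For $y$ near $x$, the space $P_gS_y$ also has dimension $2^{\rk g}$. It is
a sum of spaces $S_{y,g'}$. Each such $g'$ has $\rk g'\ge\rk g$: if $(u_i)$
is a basis of $\A_\R$ modulo $\ker g$, the matrix $[P_gG(u_i,u_j)]$ stays
invertible near $x$. So only one $g'$ occurs, and $\nu$ is locally
constant. By Corollary~\ref{cr:generic}, $\A=C^\infty(X)$.

Let $N$ be the set of pairs $(x,g)$ with $g$ a metric at $x$. Locally it is
a disjoint union of graphs of smooth metrics. So $N$ is a finite covering
of $X$, with a tautological metric that separates the sheets. The map from
$\Cc$ to the smooth sections of the Clifford bundle of $N$ is a map of
finite projective $\A$-modules. It is bijective on fibres, and hence is an
isomorphism.

The even trace $\psi$ factors through the scalar part of such a section,
since locally every nonconstant even monomial in an orthonormal frame is a
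commutator. On the sheet cut out by $P_g$ it is given by
$\psi(aP_g)=\psi(a\pr{P_g}{P_g})$, for the $\A$-valued pairing. This is a
smooth positive density. Multiply by the square root of its ratio to the
Riemannian density, and identify the Clifford and exterior bundles. The
result is an equivalence with \eqref{eq:hodge}.

Conversely, suppose a metric on $N$ separates the sheets. Near any $x\in X$,
some linear combination $h$ of the functions $g(da,db)$, with
$a,b\in\A_\R$, takes distinct values on the sheets. By Lagrange
interpolation in $h$ and a partition of unity, the Clifford algebra of
\eqref{eq:hodge} contains $C^\infty(N)$. It therefore consists of all
smooth sections of the Clifford bundle. Condition~\ref{cn:reg} is
classical. Condition~\ref{cn:fin} holds with $\psi$ the integral of the
scalar part, the $\A$-valued pairing being a weighted average over the
sheets. The constant form $1$ shows that the triple is Riemannian.

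The fundamental class of \eqref{eq:hodge} is the restriction to
$C(X)\ox\Cl(N)$ of Kasparov's class $\la_N\in KK(C(N)\ox\Cl(N),\C)$; see
\cite[Example~4.26]{LRV}. Both duality maps of $\la_N$ are bijective
\cite[Thms.~4.9, 4.10]{Kasparov}. So the two maps \eqref{eq:PD} are
isomorphisms composed, respectively, with $\varpi^*$ in $K$-theory and with
$\varpi_*$ in $K$-homology. These groups are finitely generated, so by the
universal coefficient theorem $\varpi^*$ is bijective if and only if
$\varpi_*$ is.

If $[\D,a]^2\in\A$ for all $a$, then $\nu=1$ and $N=X$. In a spin$^c$
triple, the even central subalgebra $C^\infty(N)$ of $\Cc$ lies in the even
part of $\B$. If the two actions agree, that even part is $\A$, so again
$N=X$.

Finally, let $X$ be spin$^c$; we may assume it is connected. Give $N$ the
lifted spin$^c$ structure, and let $k$ be the degree of $\varpi$. The index
theorem gives $\langle\varpi^*y,[N]\rangle=k\langle y,[X]\rangle$ for
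$y\in K^*(X)$. A Bott class supported in a ball of $N$ pairs with $[N]$ to
give $\pm1$. So $\varpi^*$ can be onto only if $k=1$. \qed

\subsection{Proof of Theorem \ref{th:example}}

Let $X=\R^2/\Z^2$ and $N=\R^2/(2\Z\oplus\Z)$, with coordinates $(s,t)$.
Give $N$ the metric
\[
g(s,t)=\exp\begin{pmatrix}\cos\pi s&\sin\pi s\\ \sin\pi s&-\cos\pi s\end{pmatrix}.
\]
Then $\det g=1$ and $g(s+1,t)=g(s,t)^{-1}\ne g(s,t)$, so $g$ separates the
sheets. By Theorem~\ref{th:comm}, the triple \eqref{eq:hodge} is Riemannian
and $\Cc$ is the algebra of smooth Clifford sections over $N$.

The Dirac operator of $(N,g)$, acting on spinors, gives a second Clifford
triple over $\A=C^\infty(X)$ with the same Clifford algebra. Its commutant
is $C^\infty(N)$. The diffeomorphism $(s,t)\mapsto(s/2,t)$ from $N$ to $X$
identifies this commutant with $\A$. Thus the smooth spinors form a
pre-Morita equivalence between $\Cc$ and $\A$.

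Both triples have dimension $2$. By Connes' trace theorem, the functional
$\psi_\omega$ of each is a positive multiple of the integral of the scalar
part, so it induces the scalar product for suitably scaled pairings. Put
$U=e^{2\pi is}$ and $V=e^{2\pi it}$. The Hochschild cycle
\[
U^*V^*\ox(U\ox V-V\ox U)
\]
acts as a constant multiple of Clifford multiplication by $ds\wedge dt$.
Since $\det g=1$, this is the volume form of $g$. So a multiple of this
cycle orients both triples. Hence the second triple satisfies Conditions
1--5 of \cite{LRV}, and the first satisfies Conditions 1--4 and~6.

The class of the unitary $e^{\pi is}$ in $K^1(N)$ is not in the image of
$\varpi^*$. By Theorems \ref{th:comm} and~\ref{th:main}(c), neither duality
map is bijective for either triple. \qed

\end{document}
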